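\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Mex}{M_{\mathrm{ex}}}
\newcommand{\Mcl}{M_{\mathrm{CL}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}

\title[Wrong convergence of complex Langevin dynamics]{Wrong convergence of complex Langevin dynamics for the quartic action}
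\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the complex Langevin method converges to a wrong value in its standard test case, the action $S(z)=\frac{\lambda}{4}z^4+\frac{\sigma}{2}z^2$. For $\sigma=0$ and every non-real $\lambda$, the equilibrium second moment is finite and differs from that of the weight $e^{-S}$, even when the noise is purely real. We disprove the Parisi--Klauder conjecture for all times in the limit of real noise, the case left open by Duncan and Niedermaier \cite{DN}, and show that their breakdown time is zero for almost every phase of $\lambda$. For real noise, $\lambda>0$ and non-real $\sigma=A+iB$, the second moment is correct when $|B|\le\sqrt3A$ and wrong for almost every other $\sigma$. The reason is that a quantity computed by the process is strictly subharmonic in the couplings, while its exact value is harmonic.
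\end{abstract}

\maketitle

\section{Introduction}

This paper decides whether the complex Langevin method gives the right answer in the model on which it is most often tested. The method is due to Parisi \cite{Pa} and Klauder \cite{Kl} and is one of the main approaches to the sign problem of lattice field theory. To average a holomorphic observable against a complex weight $e^{-S(x)}dx$, one runs the Langevin equation with drift $-S'$ in the complex plane and averages over the noise. The \emph{Parisi--Klauder conjecture} says that, under suitable conditions, these averages agree with those of the complex Fokker--Planck evolution at all times, and with those of $e^{-S}$ in equilibrium. We study it for
\begin{equation}\label{eq:S}
S(z)=\tfrac{\lambda}{4}z^4+\tfrac{\sigma}{2}z^2,\qquad \lambda,\sigma\in\CC,
\end{equation}
and the observable $z^2$.

Two questions about \eqref{eq:S} have remained open. For $\sigma=0$, Duncan and Niedermaier \cite{DN} showed that both sides of the conjecture have the same short-time expansion to all orders. When the noise has an imaginary part, they found numerically that the two sides separate at a breakdown time $t_c$, which grows as that part is reduced. They observed that a foundation for the method requires $t_c\to\infty$ in the limit of real noise, and left this undecided. For $\lambda>0$, $\sigma=A+iB$ with $A>0$, and real noise, Aarts, Giudice and Seiler \cite{AGS} showed that the process is confined to a strip when $B^2<3A^2$. When $B^2>3A^2$ they found numerically that the equilibrium density decays like $|z|^{-6}$. Such a tail makes high moments diverge, but it leaves $z^2$ integrable and does not tell us whether its average is right.

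The existing theory does not answer these questions. The formal justification of the method \cite{ASS} assumes that certain boundary terms vanish, and it gives no conclusion otherwise. The necessary and sufficient condition of \cite{MSS} concerns all polynomial observables at once. Wrong convergence has been established for some other actions, from the support of the equilibrium \cite{Sa} or from an explicit formula for it \cite{SSSS}, and it is evident near zeros of the partition function \cite{SSS}. For \eqref{eq:S} the evidence has been numerical, and for many couplings it indicates agreement; see \cite{Ma} for a recent account. We show that for $\sigma=0$ the agreement is never exact unless $\lambda$ is real, and that the error has a definite sign. We also show that the threshold of \cite{AGS} separates right from wrong second moments, up to a null set. Our results concern \eqref{eq:S} only; Remark \ref{rem:non} explains where its form is used.

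Several known ideas enter the proof. The quantity we follow is an affine function of the Lyapunov exponent. Subharmonicity of Lyapunov exponents goes back to Herman \cite{He} and to Craig and Simon \cite{CS}, and Deroin and Dujardin \cite{DD} studied its strictness for random M\"obius maps. Our identity \eqref{eq:q} resembles the heat equation for geodesic curvature along the K\"ahler--Ricci flow \cite{Be}. We need the transition densities of the process and of its reversal to be positive on a common set, and for non-real $\lambda$ we get this from a criterion of Herzog and Mattingly \cite{HM}. Ergodicity of complex polynomial equations was proved in \cite{HM2} for elliptic noise and in \cite{Hz} for a class of degenerate noises. We include a short proof of the version we need.

Section \ref{sec:main} fixes notation and states the main results. Section \ref{sec:ex} applies them to the two questions above and to the use of kernels. Section \ref{sec:proofs} explains the mechanism and proves the main results. The Appendix proves non-explosion and a moment bound.

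\section{Notation, Terminology and Main Results}\label{sec:main}

Write $z=x+iy$, $\sigma=A+iB$ and $K(z)=-S'(z)=-\lambda z^3-\sigma z=K_1+iK_2$. The complex Langevin equation is
\begin{equation}\label{eq:sde}
dz_t=K(z_t)\,dt+dN_t,\qquad N_t=\sqrt{2(1+\kappa)}\,W^1_t+i\sqrt{2\kappa}\,W^2_t,
\end{equation}
where $W^1,W^2$ are independent standard real Wiener processes and $\kappa\ge0$. The usual choice is $\kappa=0$, called \emph{real noise}. The generator is
\[
L=D+K_1\partial_x+K_2\partial_y=D+K\partial_z+\overline K\partial_{\bar z},\qquad D=(1+\kappa)\partial_x^2+\kappa\,\partial_y^2 .
\]

For $\re\lambda>0$, the number that the method is meant to compute is
\[
\Mex(\lambda,\sigma)=\int_\RR x^2e^{-S(x)}\,dx\Big/\int_\RR e^{-S(x)}\,dx=\lambda^{-1/2}\Mex(1,\sigma\lambda^{-1/2}).
\]
The last expression, with principal branches, extends $\Mex$ meromorphically to $\lambda\notin(-\infty,0]$. In particular
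\[
\Mex(\lambda,0)=c_*\lambda^{-1/2},\qquad c_*=2\,\Gamma(3/4)/\Gamma(1/4).
\]

We call the parameters $(\lambda,\sigma,\kappa)$ \emph{regular} if $\lambda\ne0$ and either $\kappa>0$ or $(\lambda,\sigma)\notin\RR^2$. They are \emph{admissible} if they are regular and $\lambda\notin(-\infty,0]$. Admissible parameters are \emph{localized} if
\[
\lambda>0,\qquad\kappa=0,\qquad 0<|B|\le\sqrt3\,A,
\]
and \emph{delocalized} otherwise. The first statement says that the method always converges.

\begin{proposition}\label{prop:erg}
For admissible parameters, \eqref{eq:sde} does not explode and has a unique invariant probability measure $\mu$. Moreover $\int|z|^3d\mu<\infty$, and for every $z\in\CC$
\[
\lim_{t\to\infty}\E_z z_t^2=\int z^2\,d\mu=:\Mcl(\lambda,\sigma,\kappa).
\]
\end{proposition}

We compare $\Mcl$ with $\Mex$ through the real quantities
\[
F_t(z)=2\re\Big(\lambda\int_0^t\E_zz_r^2\,dr\Big),\qquad \Lambda=2\re(\lambda\Mcl)=\lim_{t\to\infty}\frac{F_t(z)}{t}.
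\]
A function $u$ on an open subset of $\CC$ is called \emph{strictly subharmonic} if it is subharmonic and the absolutely continuous part of the measure $\Delta u$ has an almost everywhere positive density.

\begin{theorem}\label{thm:main}
Fix $\kappa\ge0$. Let $h$ denote either $\sigma$, with $\lambda\notin(-\infty,0]$ fixed, or $\lambda\in\CC\setminus\RR$, with $\sigma$ fixed. Let $\Omega$ be the open set of those $h$ for which the parameters are delocalized.
\begin{enumerate}[(a)]
\item $\Lambda$ is a continuous, strictly subharmonic function of $h\in\Omega$. Consequently $\Mcl\ne\Mex$ on an open subset of $\Omega$ of full Lebesgue measure.
\item Suppose that $\kappa>0$ or $\im\lambda\ne0$. For every $t>0$ and $z\in\CC$, $F_t(z)$ is a strictly subharmonic function of $h\in\Omega$. Consequently $\int_0^t\E_zz_r^2\,dr$ agrees with any given holomorphic function of $h$ only on a null set.
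\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:apr}
The two consequences follow from \cite[Theorem 1.1]{APR}: if $u\in L^1_{\mathrm{loc}}$ and $\Delta u$ is a locally finite measure, then the absolutely continuous part of $\Delta u$ vanishes almost everywhere on $\{u=0\}$. Hence a strictly subharmonic function can equal a harmonic one only on a null set. The function $2\re(\lambda\Mex)$ is harmonic away from the isolated poles of $\Mex$.
\end{remark}

When $\sigma=0$ there is no exceptional set.

\begin{theorem}\label{thm:pure}
Let $\sigma=0$ and $\im\lambda\ne0$. Then for every $\kappa\ge0$
\[
\re(\lambda\Mcl)>\re(\lambda\Mex)=c_*\re\lambda^{1/2}.
\]
Moreover, $F_t(z)$ and $\Lambda$ are nondecreasing in $\kappa$.
\end{theorem}

\begin{remark}
We give no lower bound on the size of the error. It may be far below the resolution of a simulation, so the theorems do not conflict with the numerical agreement reported in the literature.
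\end{remark}

\section{Examples}\label{sec:ex}

We postpone the proofs and first draw the consequences for three much-studied situations.

\begin{example}[The breakdown time]
Let $\sigma=0$ and $z_0=0$. This is the setting of \cite{DN}, where $\arg\lambda$ is a Wick rotation angle and $\kappa$ is denoted $A_I$. The complex Fokker--Planck equation is $\partial_t\varrho=\partial_x(\partial_x+\lambda x^3)\varrho$ with $\varrho_0=\delta_0$. As in \cite{DN}, it is solved by complex scaling from the case $\lambda=1$, and its second moment is
\[
M_t(\lambda)=\lambda^{-1/2}\mathcal M(\lambda^{1/2}t),\qquad \mathcal M(\tau)=(e^{\tau L_1}x^2)(0),\qquad L_1=\partial_x^2-x^3\partial_x .
\]
The operator $L_1$ is self-adjoint and nonpositive on $L^2(e^{-x^4/4}dx)$, its kernel consists of the constants, and $x^2$ lies in its domain. Evaluation at $0$ is continuous in the graph norm. By the spectral theorem, $\mathcal M$ is therefore bounded and holomorphic on $\{\re\tau>0\}$, and $\mathcal M(\tau)\to c_*$ as $\re\tau\to\infty$. The breakdown time is
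\[
t_c(\lambda,\kappa)=\sup\{T\ge0:\ \E_0z_t^2=M_t(\lambda)\text{ for all }t\le T\}.
\]
The Parisi--Klauder conjecture asserts $t_c=\infty$. The question left open in \cite{DN} is whether $t_c(\lambda,\kappa)\to\infty$ as $\kappa\downarrow0$.

\begin{corollary}
\begin{enumerate}[(a)]
\item For every non-real $\lambda$, $\ \sup_{\kappa\ge0}t_c(\lambda,\kappa)<\infty$.
\item For each $\kappa\ge0$, $\ t_c(\lambda,\kappa)=0$ for almost every value of $\arg\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $F_t^{\mathrm{ex}}=2\re\big(\lambda\int_0^tM_r(\lambda)\,dr\big)$. If $t\le t_c$ then $F_t(0)=F_t^{\mathrm{ex}}$. Since $F^{\mathrm{ex}}_t/t\to2c_*\re\lambda^{1/2}$, Theorem \ref{thm:pure} gives a time $t_0$ with $F_{t_0}(0)>F_{t_0}^{\mathrm{ex}}$ for $\kappa=0$. By monotonicity the same inequality holds for all $\kappa$, so $t_c(\lambda,\kappa)\le t_0$.

For (b), note that $\int_0^{1/n}M_r(\lambda)\,dr$ is holomorphic in $\lambda$. By Theorem \ref{thm:main}(b), the set $\{\lambda:t_c\ge1/n\}$ is null for each $n$. If $z_t$ solves \eqref{eq:sde} with coupling $\lambda$ and $R>0$, then $R^{-1/4}z_{R^{1/2}t}$ solves it with coupling $R\lambda$, and $M_t$ scales in the same way. So the property $t_c=0$ depends only on $\arg\lambda$.
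\end{proof}
\end{example}

\begin{example}[A complex mass]
Let $\lambda>0$, $\kappa=0$ and $B\ne0$, as in \cite{AGS}. Then
\begin{equation}\label{eq:K2}
K_2(x,y)=-3\lambda yx^2-Bx+\lambda y^3-Ay .
\end{equation}
As a polynomial in $x$ this has discriminant
\begin{equation}\label{eq:disc}
B^2+12\lambda y^2(\lambda y^2-A)\ \ge\ B^2-3\max(A,0)^2,
\end{equation}
with equality at $y^2=A/(2\lambda)$ if $A>0$.

\begin{corollary}
If $|B|\le\sqrt3A$, then $\int_\RR e^{-S}dx\ne0$ and $\Mcl=\Mex$. In the region $\{B\neq0,\ |B|>\sqrt3A\}$ we have $\Mcl\ne\Mex$ on an open subset of full measure.
\end{corollary}

\begin{proof}
The second assertion is Theorem \ref{thm:main}(a). The first was expected in \cite{AGS}, and we derive it from the strip found there. Let $y_0=\sqrt{A/(2\lambda)}$. By \eqref{eq:disc}, $K_2(\cdot,y_0)\le0\le K_2(\cdot,-y_0)$. Hence the process started at $0$ stays in $\Sigma=\{|y|\le y_0\}$.

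Let $f$ be a polynomial of degree at most $2$ with $\int_\RR fe^{-S}dx=0$. Define the entire function
\[
\psi(z)=e^{S(z)}\int_0^\infty(fe^{-S})(z-r)\,dr=-e^{S(z)}\int_0^\infty(fe^{-S})(z+r)\,dr.
\]
The two expressions agree by Cauchy's theorem. For $z\in\Sigma$ with $\pm x$ large we have $\re S(z\pm r)-\re S(z)\ge\frac\lambda2|x|^3r$, so $\psi$ is bounded on $\Sigma$. A primitive $\Psi$ of $\psi$ satisfies $L\Psi=\psi'-S'\psi=f$, whence
\[
\int_0^t\E_0f(z_r)\,dr=\E_0\Psi(z_t)-\Psi(0).
\]
The right side is bounded in $t$ by Lemma \ref{lem:apriori}(a) below. Taking $f=1$ would give a contradiction, so $\int_\RR e^{-S}dx\ne0$. Taking $f=z^2-\Mex$ gives $\Mcl=\Mex$.
\end{proof}
\end{example}

\begin{example}[Constant kernels]
A common remedy for wrong convergence is to insert a \emph{kernel} $H\in\CC\setminus\{0\}$:
\begin{equation}\label{eq:kernel}
dz_t=-H\lambda z_t^3\,dt+\sqrt{2H}\,dW^1_t,\qquad z_0=0 .
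\end{equation}
Simulations reproduce $\Mex$ within errors over whole intervals of $\arg H$ \cite{OOST,MSS}. In fact only one phase is exact.

\begin{corollary}
Let $\lambda\notin(-\infty,0]$. The solution of \eqref{eq:kernel} is non-explosive and satisfies $\E z_t^2\to\Mex(\lambda,0)$ if and only if $H\lambda^{1/2}>0$.
\end{corollary}

\begin{proof}
The process $z_t/\sqrt H$ solves \eqref{eq:sde} with parameters $(\lambda',0,0)$, where $\lambda'=H^2\lambda$. If $\lambda'<0$, it is real and explodes by Feller's test. If $\lambda'>0$, it is a real Langevin process and $\E z_t^2\to Hc_*(\lambda')^{-1/2}$. This equals $c_*\lambda^{-1/2}$ exactly when $H\lambda^{1/2}>0$. If $\lambda'$ is not real, correctness would mean $\lambda'\Mcl(\lambda',0,0)=\pm c_*(\lambda')^{1/2}$, and Theorem \ref{thm:pure} excludes both signs.
\end{proof}
\end{example}

\section{Proof of Main Results}\label{sec:proofs}

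We first collect some tools. The \emph{reversed process} $\hat z_t$ is the solution of \eqref{eq:sde} with $K$ replaced by $-K$. Objects attached to it carry a hat. Its parameters $(-\lambda,-\sigma,\kappa)$ are regular whenever $(\lambda,\sigma,\kappa)$ are. The formal adjoint of $L$ is $L^*=\hat L-\dv K$, where $\dv K=2\re K'$. We write
\[
\Gamma(u,v)=(1+\kappa)\,\partial_xu\,\partial_xv+\kappa\,\partial_yu\,\partial_yv,
\]
so that $L(uv)=uLv+vLu+2\Gamma(u,v)$.

For regular parameters, either $\kappa>0$ or the polynomial $K_2(\cdot,y)$ is non-constant for every $y$. So the parabolic H\"ormander condition holds everywhere. By \cite{Ho,IK}, the process killed at its explosion time $\zeta$ has a transition density $p_t(z,z')$ that is smooth on $(0,\infty)\times\CC^2$. Also $\partial_t-L-V$ is hypoelliptic for every smooth complex function $V(z)$. By the closed graph theorem, if $E$ is a compact subset of a bounded open set $O\subset\RR\times\CC$, then
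\begin{equation}\label{eq:local}
\|u\|_{C^1(E)}\le C\|u\|_{L^1(O)}\qquad\text{whenever }(\partial_t-L-V)u=0\text{ in }O.
\end{equation}
The constant is unchanged by translations in time. The same facts hold for $\hat L$.

Since the noise is additive, \eqref{eq:sde} can be solved path by path. For a fixed path, the map $z\mapsto z_t$ is a diffeomorphism from $\{z:t<\zeta\}$ onto its image, with Jacobian $\exp\int_0^t\dv K(z_r)\,dr$. Its inverse is the solution map of the reversed equation driven by $N_{t-r}-N_t$, which has the same law as $N_r$. Changing variables gives, for Borel $f_1,f_2\ge0$,
\begin{equation}\label{eq:dual}
\int f_1(z)\,\E_z\Big[f_2(z_t)e^{\int_0^t\dv K(z_r)dr};\,t<\zeta\Big]dz=\int f_2(z')\,\hat\E_{z'}\big[f_1(\hat z_t);\,t<\hat\zeta\big]dz'.
\end{equation}
Here and below $dz$ is Lebesgue measure on $\CC$. Let $\tau_R=\inf\{t\ge0:|z_t|\le R\}$. The following lemma is proved in the Appendix.

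\begin{lemma}\label{lem:apriori}
Let the parameters be regular.
\begin{enumerate}[(a)]
\item For every $z\in\CC$, $\ \PP_z\{\zeta<\infty\}=0$ and $\sup_{t\ge0}\E_z|z_t|^3<\infty$.
\item $\sup_z\E_z\tau_R\to0$ as $R\to\infty$.
\item Every invariant probability measure $\mu$ satisfies $\int|z|\,d\mu\le C$, where $C$ is locally bounded in $(\lambda,\sigma)$.
\end{enumerate}
\end{lemma}

In particular, for regular parameters and bounded continuous $f$, the function $\E_zf(z_t)$ is continuous in $(t,z,\lambda,\sigma)$ and solves $\partial_tu=Lu$ in the sense of distributions.

The proof now has three parts. Section \ref{sec:overlap} shows that $p$ and $\hat p$ are bounded below on a common rectangle. Section \ref{sec:psh} proves subharmonicity. Section \ref{sec:strict} combines the two to obtain strictness.

\subsection{Overlap of the Two Densities}\label{sec:overlap}

\begin{lemma}\label{lem:overlap}
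For delocalized parameters there exist $T>0$, $c>0$ and a bounded open rectangle $Q=I\times J$ such that
\begin{equation}\label{eq:overlap}
p_t(z,z')\ge c\quad\text{and}\quad\hat p_t(z,z')\ge c\qquad\text{for all }z\in\CC,\ z'\in Q,\ t\ge T.
\end{equation}
If $\kappa>0$ or $\im\lambda\ne0$, then $T$ may be any positive number. For localized parameters the first bound in \eqref{eq:overlap} holds for some $T,c,Q$.
\end{lemma}

\begin{proof}
By the Chapman--Kolmogorov equation it is enough to prove each bound at one time.

Suppose first that $\kappa>0$ or $\im\lambda\ne0$. We use the following case of the main theorem of \cite{HM}. Consider a non-explosive equation $dx=X_0(x)\,dt+\sum_jX_j\,dW^j$ on $\RR^d$, with $X_j$ constant and with $X_0$ polynomial and vanishing somewhere. Suppose that $\RR^d$ is spanned by the $X_j$ together with constant fields of the form $\ad^nX_j(X_0)$, where $n$ is odd and is the degree of $X_0$ in the direction $X_j$. Then the transition density is positive everywhere at all positive times. Here $K(0)=0$ and $\ad^3\partial_x(\pm K)$ is the constant field $\mp6\lambda$, so $p$ and $\hat p$ are everywhere positive.

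Given $T$ and $Q$, use Lemma \ref{lem:apriori}(b) to choose $R$ with $\PP_z\{\tau_R\le T/2\}\ge\frac12$ for all $z$. By the strong Markov property, $p_T(z,\cdot)$ is bounded below on $Q$ by half the minimum of $p$ over $[T/2,T]\times\{|z|\le R\}\times\overline Q$. The same argument applies to $\hat p$.

Now let $\lambda>0$ and $\kappa=0$, so that $B\ne0$. Choose $R$ such that $\tau_R\le1$ with probability at least $\frac12$, for both processes and all starting points. Call $z_*$ \emph{attainable} if there is $T_*>0$ such that $\PP_z\{z_t\in O\}>0$ for all $|z|\le R$, all $t\ge T_*$ and all neighborhoods $O$ of $z_*$. To verify this it suffices to find a Lipschitz path $y(\cdot)$ on $[0,t]$ from $\im z$ to $\im z_*$ and a bounded measurable $x(\cdot)$ with $\dot y=K_2(x,y)$. Indeed, we may approximate $x(\cdot)$ boundedly in $L^1$ by smooth functions with end values $\re z$ and $\re z_*$, and then apply Gronwall's inequality and the support theorem \cite{SV}.

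In the delocalized case, \eqref{eq:K2} and \eqref{eq:disc} show that $K_2(\cdot,y)$ takes both signs for every $y$. For $y$ in a compact interval there are therefore $X,v>0$ with $K_2([-X,X],y)\supset[-v,v]$. So $y$ can be moved at speed $v$ in either direction and then held fixed. Every point is thus attainable, for both processes. In the localized case let $v>\lambda R^3+|A|R$. For $0\le y\le R$ we have $K_2(0,y)>-v$ and $\inf_xK_2(x,y)=-\infty$. By compactness the velocity $-v$ is available there with bounded $x$. Likewise $+v$ is available for $-R\le y\le0$. Since $K_2(0,0)=0$, the origin is attainable.

Let $z_*$ be attainable and let $Q_0\ni z_*$ be open. For small $r>0$ we have $\PP_{z_*}\{z_r\in Q_0\}>0$. Hence $p_r$ has a positive lower bound on $O\times Q$, for some open $O\ni z_*$ and some rectangle $Q\subset Q_0$. The function $\PP_z\{z_t\in O\}$ is lower semicontinuous, so it has a positive lower bound on $[T_*,T_*+1]\times\{|z|\le R\}$. The strong Markov property gives the first bound in \eqref{eq:overlap} with $T=T_*+1+r$. In the delocalized case, repeat the argument for $\hat p$ with $Q$ in place of $Q_0$.
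\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:erg}]
The first bound in \eqref{eq:overlap} is Doeblin's condition. So there is a unique invariant probability measure $\mu$, and the law of $z_t$ converges to it in total variation. The remaining statements follow from Lemma \ref{lem:apriori}(a).
\end{proof}

\subsection{Subharmonicity}\label{sec:psh}

We begin with the reason to expect Theorem \ref{thm:main}. Without noise, $z^2$ satisfies the Riccati equation $\frac{d}{dr}z^2=-2\lambda z^4-2\sigma z^2$. The flow is therefore
\begin{equation}\label{eq:flow}
\Phi_r(z)=\frac{e^{-\sigma r}z}{(1+c_rz^2)^{1/2}},\qquad c_r=2\lambda\int_0^re^{-2\sigma r'}dr',
\end{equation}
and
\begin{equation}\label{eq:log}
2\re\int_0^t\lambda\Phi_r(z)^2\,dr=\log|1+c_tz^2| .
\end{equation}
As a function of any one of $z,\lambda,\sigma$, the right side is harmonic except where the orbit blows up exactly at time $t$. There its Laplacian has a \emph{positive} point mass. Noise makes blow-up a null event for fixed parameters, but it cannot cancel masses that all have the same sign. It only spreads them into a density. Note also that $\log|\partial z_t/\partial z|=\re\int_0^tK'(z_r)\,dr$, so the Lyapunov exponent of \eqref{eq:sde} is $-\frac32\Lambda-A$.

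\begin{remark}\label{rem:non}
After a blow-up, \eqref{eq:flow} defines $\Phi_r$ only up to sign. This does no harm, because $S$ is even and $N$ is symmetric. If a linear term is added to $S$, or if the degree is raised, the branches are no longer related by a symmetry of the process and the argument below does not apply.
\end{remark}

To make the argument rigorous we replace $2\re(\lambda z^2)$ by a bounded function. For $0<\eps\le1$ let $\omega(z)=\frac12\log(1+\eps^2|z|^4)$. A computation gives
\[
g:=L\omega+2\re(\lambda z^2)=g_1+g_2,\qquad g_1=\frac{2\re(\lambda z^2)-2A\eps^2|z|^4}{1+\eps^2|z|^4},\qquad g_2=D\omega .
\]
Both $g_1$ and $g_2$ are even and extend continuously to the Riemann sphere $\hat\CC$. Whenever the process started at $z$ does not explode, set
\begin{equation}\label{eq:U}
U_t(z)=\omega(z)+\int_0^t\E_zg(z_r)\,dr .
\end{equation}

We also complexify the noise. For $s\in\CC$ let $N^s=e^s\mathcal W+e^{-s}\overline{\mathcal W}$, where $\mathcal W=(W^1+iW^2)/\sqrt2$. By rotation invariance of $\mathcal W$, the process $N^s$ has the law of $N$ with $\kappa=\sinh^2(\re s)$.

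\begin{lemma}\label{lem:psh}
For each $t>0$ there are continuous plurisubharmonic functions $U^n_t$ of $(z,\lambda,\sigma,s)\in\CC^4$, $n\ge1$, with the following properties. They depend on $s$ only through $\kappa=\sinh^2(\re s)$. They satisfy $|U^n_t-\omega|\le t(\|g_1\|_\infty+\|g_2\|_\infty)$. They converge to $U_t$ at every point for which the process started at $z$ does not explode.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of plurisubharmonic functions $u$ on $\CC^4$ that are even in $z$ and for which $u-\omega$ extends continuously to $\hat\CC\times\CC^3$. Then $\omega\in\mathcal P$. Put $\delta=t/n$ and, suppressing the parameters,
\[
\mathcal Au(z)=u(\Phi_\delta(z))+\log|1+c_\delta z^2|,\qquad\mathcal Bu(z)=\E\,u(z+N^s_\delta).
\]
We take the principal square root in \eqref{eq:flow} and regard $\Phi_r$ as a map of $\hat\CC$, with either sign at $z=\infty$. Since $\Phi_r(z)^2$ is a M\"obius transformation of $z^2$, the composition of an even continuous function on $\hat\CC$ with $\Phi_r$ is jointly continuous in all variables. We have
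\begin{equation}\label{eq:AB}
\begin{aligned}
(\mathcal Au-\omega)(z)&=(u-\omega)(\Phi_\delta(z))+\int_0^\delta g_1(\Phi_r(z))\,dr,\\
(\mathcal Bu-\omega)(z)&=\E\,(u-\omega)(z+N^s_\delta)+\int_0^\delta\E\,g_2(z+N^s_r)\,dr .
\end{aligned}
\end{equation}
The first line follows from \eqref{eq:log} for the dense set of $z$ whose orbit does not blow up, and then by continuity. The second is It\^o's formula.

Let $u\in\mathcal P$. By \eqref{eq:AB}, both $\mathcal Au-\omega$ and $\mathcal Bu-\omega$ are even and extend continuously to $\hat\CC\times\CC^3$. The function $\mathcal Bu$ is an average of compositions of $u$ with holomorphic maps, so it is plurisubharmonic. Off the hypersurface $\{1+c_\delta z^2=0\}$, evenness allows us to compute $\mathcal Au$ with any local holomorphic branch of $\Phi_\delta$. So $\mathcal Au$ is plurisubharmonic there. A complex hypersurface is removable for continuous plurisubharmonic functions. Thus $\mathcal A$ and $\mathcal B$ preserve $\mathcal P$, and we define $U_t^n=(\mathcal A\mathcal B)^n\omega$.

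Let $z^0=z$ and $z^{k+1}=\Phi_\delta(z^k)+N^s_{(k+1)\delta}-N^s_{k\delta}$. Iterating \eqref{eq:AB} gives
\[
U^n_t(z)-\omega(z)=\E\sum_{k=0}^{n-1}\int_0^\delta\Big[g_1(\Phi_r(z^k))+g_2\big(\Phi_\delta(z^k)+N^s_{k\delta+r}-N^s_{k\delta}\big)\Big]dr .
\]
This proves the bound. On compact sets $\Phi_r(z)=z+rK(z)+O(r^2)$. So for each noise path whose solution exists on $[0,t]$, the discrete Gronwall inequality gives $\max_k|z^k-z_{k\delta}|\to0$. Bounded convergence finishes the proof.
\end{proof}

For fixed $\kappa$, it follows that $U$ is continuous in $(t,z,\lambda,\sigma)$ and plurisubharmonic in $(z,\lambda,\sigma)$ on the open set of regular parameters. On this set, \eqref{eq:U} gives
\begin{equation}\label{eq:pde}
(\partial_t-L)U=2\re(\lambda z^2)
\end{equation}
in the sense of distributions, and It\^o's formula gives $U_t(z)=\E_z\omega(z_t)+F_t(z)$. By Lemma \ref{lem:apriori}(a) and Proposition \ref{prop:erg}, for admissible parameters
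\begin{equation}\label{eq:limits}
U_t(z)\downarrow F_t(z)\ \text{ as }\eps\downarrow0,\qquad\quad \frac{U_t(z)}t\to\Lambda=\int g\,d\mu\ \text{ as }t\to\infty .
\end{equation}

The last formula shows that $\Lambda$ is continuous in $(\lambda,\sigma)$. Indeed, along a convergent sequence of admissible parameters the measures $\mu$ are tight by Lemma \ref{lem:apriori}(c). Every limit point is invariant for the limiting parameters, by joint continuity of $\E_zf(z_t)$. So the measures converge weakly, by uniqueness, while $g$ converges uniformly.

\subsection{Strict Subharmonicity}\label{sec:strict}

Let $h$ and $\Omega$ be as in Theorem \ref{thm:main}, and let $b=\partial_hK$. Thus $b=-z$ if $h=\sigma$, and $b=-z^3$ if $h=\lambda$. Consider the entries of the complex Hessian of $U$,
\[
\rho=\partial_z\partial_{\bar z}U,\qquad\beta=\partial_h\partial_{\bar z}U,\qquad\gamma=\partial_h\partial_{\bar h}U,
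\]
as distributions on $(0,\infty)\times\CC\times\Omega$. Plurisubharmonicity makes them measures, with $\rho\ge0$ and
\begin{equation}\label{eq:levi}
\rho|\xi|^2+2\re(\beta\bar\xi)+\gamma\ge0\qquad\text{for all }\xi\in\CC .
\end{equation}
The right side of \eqref{eq:pde} is pluriharmonic. Also $[\partial_z,L]=K'\partial_z$ and $[\partial_h,L]=b\,\partial_z$. Differentiating \eqref{eq:pde} therefore gives
\begin{equation}\label{eq:sys}
\begin{gathered}
(\partial_t-L)\rho=2(\re K')\rho,\qquad(\partial_t-L)\beta=\overline{K'}\beta+b\rho,\\
(\partial_t-L)\gamma=2\re(\bar b\beta).
\end{gathered}
\end{equation}
This system contains no derivatives in $h$, so we first study it with $h$ frozen. We need a test function.

\begin{lemma}\label{lem:chi}
Let $h\in\Omega$ and let $Q=I\times J$ be an open rectangle. There is a complex function $\chi\in C_c^\infty(Q)$ such that $\int\chi b\,dz\ne0$ and, for every $y$,
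\begin{equation}\label{eq:chi}
\int\chi\,dx=0,\qquad\int\big(\partial_y(K_2\chi)+K'\chi\big)\,dx=0 .
\end{equation}
\end{lemma}

\begin{proof}
Shrink $J$ so that $0\notin J$. The moments $e_k(y)=\int\chi\,z^k\,dx$, $0\le k\le3$, can be prescribed arbitrarily in $C_c^\infty(J)$. This is because they are related to the moments $\int\chi\,x^kdx$ by a unipotent matrix with polynomial entries. Take $e_0=0$. Substituting $\bar z=z-2iy$ in $K_2=(K-\overline K)/2i$, we find
\[
G(y):=\int K_2\chi\,dx=-(\im\lambda)\,e_3-3y\bar\lambda\,e_2+(6i\bar\lambda y^2-B)\,e_1 .
\]
The second condition in \eqref{eq:chi} reads $G'=3\lambda e_2$. The integral $\int\chi b\,dz$ equals $-\int e_1dy$ if $h=\sigma$, and $-\int e_3\,dy$ if $h=\lambda$.

If $\im\lambda\ne0$, take $e_2=0$ and $e_3=(6i\bar\lambda y^2-B)e_1/\im\lambda$. Then $G=0$, and $e_1$ can be chosen so that either integral is nonzero.

If $\lambda>0$, then $h=\sigma$. For $G_0\in C_c^\infty(J)$ take
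\[
e_3=0,\qquad e_2=\frac{G_0'}{3\lambda},\qquad e_1=\frac{(yG_0)'}{6i\lambda y^2-B}.
\]
Then $G=G_0$, so $G'=3\lambda e_2$. Since $(6i\lambda y^2-B)^{-1}$ is not constant on $J$, we have $\int e_1dy\ne0$ for some $G_0$.
\end{proof}

\begin{lemma}\label{lem:key}
Fix $h\in\Omega$, and let $T,c,Q$ satisfy \eqref{eq:overlap}. Let $\rho=\partial_z\partial_{\bar z}U$ for this $h$. Let $\beta$ and $\gamma$ be any distributions on $(0,\infty)\times\CC$ such that \eqref{eq:levi} and \eqref{eq:sys} hold. Then $\gamma$ is smooth and
\[
\gamma(t,z)\ge c_0\,t\qquad\text{for all }t\ge4T,\ z\in\CC,
\]
where $c_0>0$ does not depend on $\eps$, $\beta$ or $\gamma$.
\end{lemma}

\begin{proof}
By hypoellipticity $U$, $\rho$, $\beta$ and $\gamma$ are, in turn, smooth for $t>0$. No constant below depends on $\eps$, $\beta$ or $\gamma$.

\emph{Step 1: bounds on $\rho$.} The function $U_t$ is subharmonic and equals $2\log|z|+O(1)$ at infinity. By Jensen's formula,
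\begin{equation}\label{eq:mass}
\int\rho(t,z)\,dz=\pi\qquad\text{for all }t>0 .
\end{equation}
By \eqref{eq:sys}, the process $\rho(t-r,z_r)\exp\int_0^r\dv K(z_{r'})\,dr'$ is a nonnegative local martingale. Hence for $0<t_0<t$
\begin{equation}\label{eq:super}
\rho(t,z)\ge\E_z\Big[\rho(t_0,z_{t-t_0})\,e^{\int_0^{t-t_0}\dv K(z_r)dr}\Big].
\end{equation}

We claim that $\rho>0$ everywhere. Suppose $\rho(t,z)=0$ and pick $z'$ with $p_t(z,z')>0$. For all small $t_0$ we have $p_{t-t_0}(z,\cdot)>0$ on a fixed disc around $z'$. By \eqref{eq:super}, $U_{t_0}$ is harmonic on that disc. But $U_{t_0}\to\omega$ uniformly as $t_0\to0$, and $\omega$ is not harmonic on any disc. This proves the claim.

By \eqref{eq:dual}, the right side of \eqref{eq:super} equals $\int\rho(t_0,z')\hat p_{t-t_0}(z',z)\,dz'$ for almost every $z$. So \eqref{eq:overlap} and \eqref{eq:mass} bound $\rho$ from below on $Q$, while \eqref{eq:local} and \eqref{eq:mass} bound its gradient:
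\begin{equation}\label{eq:rho}
\rho\ge\pi c\quad\text{and}\quad|\nabla\log\rho|\le C\qquad\text{on }[2T,\infty)\times Q .
\end{equation}

\emph{Step 2: an identity.} Put $a=\beta/\rho$ and $q=\gamma-\beta\bar a$. Taking $\xi=-a$ in \eqref{eq:levi} gives $0\le q\le\gamma$. The first two equations in \eqref{eq:sys} give
\begin{equation}\label{eq:a}
(\partial_t-L)a=b-K'a+2\Gamma(\log\rho,a).
\end{equation}
Using $\Gamma(\beta,\bar a)=a\Gamma(\rho,\bar a)+\rho\Gamma(a,\bar a)$, we compute
\begin{align*}
(\partial_t-L)(\beta\bar a)&=\bar a\big(\overline{K'}\beta+b\rho\big)+\beta\big(\bar b-\overline{K'}\bar a+2\Gamma(\log\rho,\bar a)\big)-2\Gamma(\beta,\bar a)\\
&=2\re(\bar b\beta)-2\rho\,\Gamma(a,\bar a).
\end{align*}
Subtracting this from the third equation in \eqref{eq:sys} yields
\begin{equation}\label{eq:q}
(\partial_t-L)q=2\rho\,\Gamma(a,\bar a)\ge0 .
\end{equation}
Since $q\ge0$, It\^o's formula and Fatou's lemma give, for $t\ge4T$,
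\begin{equation}\label{eq:gamma}
\begin{aligned}
\gamma(t,z)\ge q(t,z)&\ge2\int_0^t\!\!\int p_{t-r}(z,z')\,\big(\rho\,\Gamma(a,\bar a)\big)(r,z')\,dz'dr\\
&\ge2\pi c^2\int_{2T}^{t-T}\!\!\int_Q\Gamma(a,\bar a)\,dz'dr .
\end{aligned}
\end{equation}

\emph{Step 3: $a$ must depend on $x$.} Take $\chi$ from Lemma \ref{lem:chi}, and fix $\eta_0\in C_c^\infty((0,T))$ with integral $1$. For an integer $k\ge2$ let $\eta(r)=\eta_0(r-kT)$. Multiply \eqref{eq:a} by $\eta\chi$ and integrate by parts:
\begin{align*}
\int\chi b\,dz={}&\iint a\,\Big[-\eta'\chi+\eta\big(\partial_y(K_2\chi)+K'\chi\big)\Big]\,dz\,dr\\
&+\iint\eta\,\Big[\Gamma(\chi,a)-\chi K_1\partial_xa-2\chi\,\Gamma(\log\rho,a)\Big]\,dz\,dr .
\end{align*}
By \eqref{eq:chi}, the first bracket is the $x$-derivative of a smooth function with compact support in $(kT,(k+1)T)\times Q$. After one more integration by parts, the first term involves only $\partial_xa$. By \eqref{eq:rho} and the Cauchy--Schwarz inequality,
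\[
0<\Big|\int\chi b\,dz\Big|^2\le C\int_{kT}^{(k+1)T}\!\!\int_Q\Gamma(a,\bar a)\,dz\,dr,
\]
with $C$ independent of $k$. For $t\ge4T$, the interval $[2T,t-T]$ contains $\lfloor t/T\rfloor-3\ge t/(5T)$ of these time intervals. The lemma now follows from \eqref{eq:gamma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\psi\in C_c^\infty((0,\infty)\times\CC)$ be a probability density supported in $\{t\ge t_1\}$, and put
\[
u_\psi(h)=\iint\psi(t,z)\,U_t(z)\,dz\,dt .
\]
This function is subharmonic on $\Omega$. Let $f_\psi$ be the density of the absolutely continuous part of $\partial_h\partial_{\bar h}u_\psi$. For each $h\in\Omega$ choose $T(h)$ as in Lemma \ref{lem:overlap}, and let $c_0(h)$ be the constant of Lemma \ref{lem:key}. We claim that
\begin{equation}\label{eq:slice}
f_\psi(h)\ge c_0(h)\,t_1\qquad\text{for almost every }h\text{ such that }t_1\ge4T(h).
\end{equation}
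No measurability of $T(\cdot)$ or $c_0(\cdot)$ will be needed.

Let $\theta_r$, $r\downarrow0$, be standard mollifiers on $\CC$. For $h_0\in\Omega$, integrate the measures $\rho,\beta,\gamma$ in the variable $h$ against $\theta_r(h-h_0)$. This gives measures $\rho_r,\beta_r,\gamma_r$ on $(0,\infty)\times\CC$. By the differentiation theorem for measures, for almost every $h_0$ their total variations on each compact set stay bounded as $r\to0$, and $\int\psi\,d\gamma_r\to f_\psi(h_0)$. Fix such an $h_0$ and pass to vague limits along a subsequence. The limits satisfy \eqref{eq:levi}. They also satisfy \eqref{eq:sys} with $h=h_0$: in the weak form of \eqref{eq:sys}, freezing the coefficients costs $O(r)$ times a bounded total variation. Since $U$ is continuous, the limit of $\rho_r$ is $\partial_z\partial_{\bar z}U$ at $h_0$. Lemma \ref{lem:key} now gives \eqref{eq:slice}.

To prove (a), take $\eps=1$ and $\psi_n(t,z)=\psi(t-n,z)$ for a fixed $\psi$. By \eqref{eq:U} and \eqref{eq:limits}, $u_{\psi_n}/n\to\Lambda$ pointwise and locally boundedly on $\Omega$. Fatou's lemma gives
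\[
\partial_h\partial_{\bar h}\Lambda\ \ge\ \liminf_{n\to\infty}f_{\psi_n}/n
\]
as measures. The right side is positive almost everywhere by \eqref{eq:slice}. We have already shown that $\Lambda$ is continuous, so it is strictly subharmonic.

To prove (b), fix $(t,z)$. Lemma \ref{lem:overlap} allows us to take $T(h)=t/8$ for all $h$. Let $\psi_n$ be mollifiers shrinking to $(t,z)$ and supported in times at least $t/2$. Let $f$ be the infimum of $f_{\psi_n}$ over all $n$ and all $\eps\in\{1,\frac12,\frac13,\dots\}$. By \eqref{eq:slice}, $f>0$ almost everywhere. Letting $n\to\infty$ gives $\partial_h\partial_{\bar h}U_t(z)\ge f$. As $\eps\downarrow0$, the subharmonic functions $U_t(z)$ decrease to the finite function $F_t(z)$. The limit is therefore subharmonic and the convergence holds in $L^1_{\mathrm{loc}}(\Omega)$. Hence $\partial_h\partial_{\bar h}F_t(z)\ge f$.

The remaining assertions follow from Remark \ref{rem:apr}.
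\end{proof}

It remains to remove the exceptional set when $\sigma=0$. Scaling turns subharmonicity into a convexity property in the phase of $\lambda$.

\begin{proof}[Proof of Theorem \ref{thm:pure}]
The function $U^n_t$ is subharmonic in $s$ and depends only on $|\re s|$. It is therefore convex and even in $\re s$, and so nondecreasing in $\kappa$. By Lemma \ref{lem:psh} and \eqref{eq:limits}, the same is true of $F_t(z)$ and $\Lambda$. We may thus assume $\kappa=0$.

Take $\eps=1$ and $v_{n,t}(\lambda)=U_t^n(0)/t$. These functions are subharmonic on all of $\CC$ and locally uniformly bounded, and $\lim_t\lim_nv_{n,t}=\Lambda$ off the real axis. Hence $\Delta\Lambda\ge0$ in the sense of distributions on all of $\CC$, including across the positive axis.

The scaling $z_t\mapsto R^{-1/4}z_{R^{1/2}t}$ and complex conjugation show that
\[
\Lambda(Re^{i\alpha})=R^{1/2}\ell(\alpha),\qquad0<|\alpha|<\pi,
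\]
with $\ell$ even and continuous. In polar coordinates $\Delta\Lambda=R^{-3/2}(\ell''+\frac14\ell)$. So $\nu=\ell''+\frac14\ell$ is an even nonnegative measure on $(-\pi,\pi)$. In particular $\ell$ extends continuously to $\alpha=0$. By Theorem \ref{thm:main}(a), $\nu$ charges every open interval. Solving for $\ell$ gives, for $0<\alpha<\pi$,
\begin{equation}\label{eq:ell}
\ell(\alpha)=\ell(0)\cos\frac\alpha2+\int_{[-\alpha,\alpha]}\sin\frac{\alpha-|\alpha'|}{2}\,\nu(d\alpha')>\ell(0)\cos\frac\alpha2 .
\end{equation}

For $\lambda=1$, the process started at $0$ is the real Langevin process with equilibrium proportional to $e^{-x^4/4}dx$. It does not explode, and $\lim_t\lim_nv_{n,t}(1)=2c_*$. Apply the sub-mean value inequality to $v_{n,t}$ on a small disc around $\lambda=1$. Let $n\to\infty$, then $t\to\infty$, and then shrink the disc. This gives $2c_*\le\ell(0)$. Together with \eqref{eq:ell}, it shows that $\Lambda(\lambda)>2c_*\re\lambda^{1/2}$ for every non-real $\lambda$.
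\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove Lemma \ref{lem:apriori} by constructing a supersolution of the forward equation that decays like $|z|^{-6}$. This is the rate observed in \cite{AGS}; for elliptic noise see also \cite{HM2}.

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
\emph{Step 1: two auxiliary functions.} Put $v=\lambda z^2$. Let $\varphi$ be $|v|^{1/2}\re(1/v)$ multiplied by a fixed smooth cutoff that vanishes near $0$ and equals $1$ for $|z|\ge1$. Its derivatives of order $j\ge0$ are $O(|z|^{-1-j})$. Along $\dot z=-\lambda z^3$ we have $\dot v=-2v^2$, so for $|z|\ge1$
\[
\dot\varphi=|v|^{1/2}\Big(2-\frac{(\re v)^2}{|v|^2}\Big)\ge|v|^{1/2}.
\]
All other terms in $L\varphi$ are bounded. Hence
\begin{equation}\label{eq:phi}
L\varphi\ge|\lambda|^{1/2}|z|-C,\qquad\hat L\varphi\le C-|\lambda|^{1/2}|z|,
\end{equation}
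with $C$ locally bounded in $(\lambda,\sigma)$. Next let $m=(1+|z|^2)^{-3}$. A direct computation gives
\[
\frac{L^*m}{m}=\frac{Dm}{m}+2A+\frac{6\re(\lambda z^2)-6A|z|^2}{1+|z|^2},
\]
which is bounded. The function $w=(1+\|\varphi\|_\infty+\varphi)\,m$ is comparable to $m$. By \eqref{eq:phi},
\[
L^*w=\frac wm\,L^*m+m\hat L\varphi+2\Gamma(\varphi,m)\le\big(C-|\lambda|^{1/2}|z|\big)m .
\]
Thus $L^*w\le Cw$ everywhere, and $L^*w\le0$ for $|z|\ge R_0$ if $R_0$ is large.

\emph{Step 2: non-explosion.} Start the killed process from the finite measure $w\,dz$. By \eqref{eq:dual} with the two processes exchanged, its density at time $t$ is
\[
w_t(z)=\hat\E_z\Big[w(\hat z_t)\,e^{-\int_0^t\dv K(\hat z_r)dr};\ t<\hat\zeta\Big].
\]
Since $L^*=\hat L-\dv K$, It\^o's formula and localization give $w_t\le e^{Ct}w$. Therefore
\[
\int w(z)\,\E_z\int_0^{t\wedge\zeta}|z_r|^2dr\,dz\le te^{Ct}\int|z|^2w\,dz<\infty .
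\]
We have $|K(z)|\le(|\lambda||z|^2+|\sigma|)|z|$. By Gronwall's inequality, a path with $\int_0^{t\wedge\zeta}|z_r|^2dr<\infty$ is bounded on $[0,t\wedge\zeta)$, and so has $\zeta>t$. Hence $\PP_z\{\zeta<\infty\}=0$ for almost every $z$. For an arbitrary $z$,
\[
\PP_z\{\zeta<\infty\}=\lim_{r\downarrow0}\int p_r(z,z')\,\PP_{z'}\{\zeta<\infty\}\,dz'=0 .
\]
The same holds for the reversed process.

\emph{Step 3: a bound uniform in time.} The function $w_t$ solves $\partial_tw_t=L^*w_t$ in the sense of distributions and has constant mass. By \eqref{eq:local}, its smooth version is bounded on $[1,\infty)\times\{|z|\le R_0\}$. The formula in Step 2 is lower semicontinuous in $(t,z)$, so it nowhere exceeds the smooth version. Together with $w_t\le e^{Ct}w$, this gives $C_1\ge1$ such that $w_t\le C_1w$ on $\{|z|\le R_0\}$ for all $t\ge0$. For $|z|>R_0$ put $\tau=\hat\tau_{R_0}\wedge t$. The strong Markov property and the inequality $L^*w\le0$ give
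\[
w_t(z)=\hat\E_z\Big[w_{t-\tau}(\hat z_\tau)e^{-\int_0^\tau\dv K}\Big]\le C_1\hat\E_z\Big[w(\hat z_\tau)e^{-\int_0^\tau\dv K}\Big]\le C_1w(z).
\]

Now let $R>0$, and let $f$ be continuous with compact support in $\{|z|>R\}$ and $0\le f\le|z|^3$. Put $u(t,z)=\E_zf(z_t)$ for $t>0$ and $u=0$ for $t\le0$. On $\RR\times\{|z|<R\}$ this is a continuous solution of $\partial_tu=Lu$. For every $t$,
\[
\int u(t,z)\,w(z)\,dz\le C_1\int|z|^3w\,dz<\infty .
\]
By \eqref{eq:local}, $u$ is bounded on $\RR\times\{|z|\le R/2\}$ by a constant independent of $f$. Monotone convergence completes the proof of (a).

\emph{Step 4: parts (b) and (c).} Since $\varphi$ is bounded, \eqref{eq:phi} gives
\[
\E_z\int_0^\tau\big(|\lambda|^{1/2}|z_r|-C\big)\,dr\le2\|\varphi\|_\infty
\]
for every bounded stopping time $\tau$. Taking $\tau=\tau_R\wedge t$ and $t\to\infty$ gives $\E_z\tau_R\le2\|\varphi\|_\infty/(|\lambda|^{1/2}R-C)$ for large $R$, which is (b). Taking $\tau=t$, integrating against $\mu$ and letting $t\to\infty$ gives $\int|z|\,d\mu\le C|\lambda|^{-1/2}$, which is (c).
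\end{proof}

\end{document}
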